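\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large A short proof of the memory effect in\\[2pt]
non-interacting mesoscopic transport}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A one-site quantum dot and two discrete leads start in a common equilibrium
state, and a bias is then applied slowly. Cornean, Jensen and Nenciu computed
the adiabatic limit of the state, and found that the occupation of the final
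bound state records whether the eigenvalue has passed through the continuous
spectrum. We give a short, self-contained proof of their theorem, under weaker
hypotheses. The limit on the continuous subspace follows from an exact
intertwining relation. It also determines the occupation of the bound state,
because the derivative of the eigenvector lies in that subspace. We use neither
the adiabatic theorem, nor trace class scattering theory, nor threshold
expansions.
\end{abstract}

\section{Introduction and the main results}\label{intro}

The steady currents of a non-interacting mesoscopic system are insensitive to
the way in which it was driven out of equilibrium. For leads which are gradually
attached to a sample, this was proved in \cite{CNZ}. In Cini's partition-free
scheme \cite{Cini} the leads are attached from the start and a bias is applied
later. Its adiabatic limit was computed in \cite{CDP}, under the hypothesis that
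all eigenvalues keep their distance from the continuous spectrum.

Cornean, Jensen and Nenciu \cite{CJN} showed what happens without this
hypothesis, in a model of Wigner--Weisskopf type (see \cite{JKP} for
background). If the eigenvalue is absorbed by the continuum and later released,
the continuous part of the limiting state is unaffected, while the occupation of
the bound state is fixed anew at the moment of release. The survival probability
in a related model was studied afterwards in \cite{CJKN}.

The proof in \cite{CJN} is the only one we know. It rests on a Feshbach
resolvent formula and its behavior at thresholds, on the general theory of
asymptotic completeness, on a propagation estimate, and on the adiabatic theorem
with a gap. The evolved state is cut into four blocks by the initial and final
spectral projections, and each block receives its own argument.

Here we derive the theorem from one integral formula for wave operators,
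\eqref{cook} below. For a constant bias it gives completeness and the
eigenvector in a few lines. For a slowly varying bias it gives the limit of the
state on the continuous subspace, at every intermediate time. The main point is
that \emph{nothing more is needed for the bound state}. Its occupation changes
only through the matrix element of the state between the eigenvector and its
derivative, and that derivative lies in the continuous subspace, where the limit
is already known. Thus the adiabatic theorem drops out, the initial state is
never decomposed, and the fate of the initial bound state need not be followed.

Several ingredients are borrowed. Formula \eqref{cook} comes from Cook's method
\cite{Cook}. Its uniformity in the bias, combined with dominated convergence, is
also the idea behind \cite[Proposition 3.1]{CJN}, and adiabatic wave operators
of this kind were used in \cite{CDP}. The function $G_u$ below and the count of
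its zeros follow \cite[Section 2.1]{CJN}. Taking weak limits in the derivative
of an occupation number, instead of integrating by parts, is in the spirit of
Bornemann's proof of the adiabatic theorem \cite{Bornemann}. No result of these
works is assumed.

\subsection{The setting and notation}

The model is that of \cite{CJN}. The Hilbert space is
$\mathcal H=\mathbf C|S\rangle\oplus\mathcal H_L$, where $|S\rangle$ is the dot
and $\mathcal H_L$ has the orthonormal basis $|j_\gamma\rangle$, with $j\geq0$
and $\gamma=\pm$. Scalar products are linear in the second argument, and
$\Pi_\gamma$ is the projection on the lead $\gamma$. On this lead put
$h_\gamma|j_\gamma\rangle=|(j+1)_\gamma\rangle+|(j-1)_\gamma\rangle$, the last
term being absent for $j=0$, and let $h_L=h_-\oplus h_+$. For a constant bias
$u\geq0$ define
\[
h_0(u)=E_0|S\rangle\langle S|+h_L+u\Pi_-,\qquad
h_T=\tau\sum_{\gamma=\pm}\bigl\{|0_\gamma\rangle\langle S|
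+|S\rangle\langle 0_\gamma|\bigr\},\qquad h(u)=h_0(u)+h_T .
\]
The real parameters satisfy $E_0\geq10$ and $0<|\tau|\leq1$. The wave operator
is
\begin{equation}\label{omega}
\Omega_u=\slim_{t\to-\infty}e^{ith(u)}e^{-ith_0(u)}\big|_{\mathcal H_L}
:\ \mathcal H_L\to\mathcal H .
\end{equation}
Section \ref{spectral} shows that it exists, and that there are two critical
values $v_{c,1}<v_{c,2}$ with the following property. If $u$ belongs to
\[
\mathcal V=[0,v_{c,1})\cup(v_{c,2},\infty),
\]
then $h(u)$ has exactly one eigenvalue $\lambda_u$, with unit eigenvector
$\psi_u$. If $u\in[v_{c,1},v_{c,2}]$, it has none.

A switching procedure is a bounded, piecewise continuous function
$v:(-\infty,0]\to[0,\infty)$ which vanishes for $s\leq-1$. Its one-sided limits
are written $v(s\pm0)$. We impose a condition only on its last stretch.

\begin{assumption}
There is $a\in[-1,0)$ such that $v$ is Lipschitz on $(a,0]$, and such that
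$v(a+0)$ and all the values $v(s)$, $a<s\leq0$, belong to $\mathcal V$.
\end{assumption}

Three situations are considered in \cite{CJN}, with $-1<s_c<s_c'<0$ and a small
$\delta>0$.
\begin{enumerate}
\item The bias is $C^2$ on $[-1,0]$ and stays below $v_{c,1}$.
\item The bias jumps from $v_{c,1}-\delta$ to $v_{c,1}+\delta$ at $s_c$, and
from $v_{c,1}+\delta$ back to $v_{c,1}-\delta$ at $s_c'$. It lies in
$[v_{c,1}+\delta,v_{c,2})$ between these times, and is at most $v_{c,1}-\delta$
otherwise.
\item The bias is increasing. It jumps from $v_{c,1}-\delta$ to
$v_{c,1}+\delta$ at $s_c$, and from $v_{c,2}-\delta$ to $v_{c,2}+\delta$ at
$s_c'$.
\end{enumerate}
Apart from these jumps, $v$ is continuous and piecewise twice differentiable,
with bounded second derivative. So the Assumption holds, with $a=-1$ in the
first situation and $a=s_c'$ in the other two.

\subsection{The results}

Let $f$ be a real Borel function with $|f|\leq1$, for instance a Fermi--Dirac
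distribution. We work in the slow time $s=\eta t$, where $\eta>0$. The
propagator and the state are given by
\[
i\eta\,\partial_sU_\eta(s,s')=h(v(s))U_\eta(s,s'),\quad U_\eta(s',s')=1,\qquad
\rho_\eta(s)=U_\eta(s,-1)f(h(0))U_\eta(s,-1)^* .
\]
Thus $\|\rho_\eta(s)\|\leq1$ and
$i\eta\,\partial_s\rho_\eta=[h(v(s)),\rho_\eta]$. We set
\[
B_u=\Omega_uf(h_L)\Omega_u^*,\qquad
\langle A\rangle=\lim_{\eta\searrow0}\Tr\{\rho_\eta(0)A\}.
\]

\begin{theorem}\label{main}
Let the Assumption hold, and suppose that one of the following is true.

\noindent{\rm(i)} $a=-1$ and $v(-1+0)=0$. In this case put $n=f(\lambda_0)$.

\noindent{\rm(ii)} $v(a-0)\in[v_{c,1},v_{c,2}]$. In this case put
$n=\langle\psi_{v(a+0)}\,|\,B_{v(a-0)}\psi_{v(a+0)}\rangle$.

\noindent Then $\langle A\rangle$ exists for every trace class operator $A$, and
\begin{equation}\label{limit}
\langle A\rangle=\Tr\{B_{v(0)}A\}
+n\,\langle\psi_{v(0)}\,|\,A\psi_{v(0)}\rangle .
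\end{equation}
In particular, $\langle A\rangle=n$ for
$A=|\psi_{v(0)}\rangle\langle\psi_{v(0)}|$.
\end{theorem}

\begin{remark}
The first situation falls under (i) and the other two under (ii), so this
contains all of \cite[Theorem 1.1]{CJN}. In the notation used there,
$B_{v(s)}=\Omega(s)f_{\rm eq}(h_L)P_{\rm ac}(h_L)\Omega(s)^*$ and
$\lambda_0=\lambda(-1)$. We need no second derivative of $v$ and no further
smallness of $\tau$. In (ii) the bias is unrestricted before time $a$; for
example, the eigenvalue may enter the continuum without a jump. The jump at its
last exit is still required. The problem of a continuous exit, raised in
\cite{CJN}, is not addressed here.
\end{remark}

The limit of small jumps, found in \cite[Proposition 1.3]{CJN}, also has a short
proof.

\begin{proposition}\label{small}
Let $f$ be continuous at $\pm2$. As $\delta\searrow0$, we have $n\to f(2)$ in
the second situation and $n\to f(-2)$ in the third.
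\end{proposition}

\subsection{The contents of the paper}

Section \ref{spectral} derives the formula for the wave operators and reads off
the spectral properties of $h(u)$. Theorem \ref{main} is proved in Section
\ref{proofmain}, and Proposition \ref{small} in Section \ref{proofsmall}. Beyond
the spectral theorem, we only quote two classical facts about Bessel functions
\cite{Watson}: for integers $m\geq0$ and real $x$,
\[
\frac1\pi\int_0^\pi e^{-ix\cos k}\cos(mk)\,dk=(-i)^mJ_m(x),\qquad
J_m(x)=\mathcal O(|x|^{-1/2})\ \text{ as }|x|\to\infty .
\]

\section{Spectral analysis of $h(u)$}\label{spectral}

\subsection{A formula for the wave operators}

The unitary map $|j_\gamma\rangle\mapsto\sqrt{2/\pi}\,\sin((j+1)k)$ turns
$h_\gamma$ into multiplication by $2\cos k$ on $L^2(0,\pi)$. Hence $h_\gamma$
has spectrum $[-2,2]$ and no eigenvalues. One integration by parts gives
\[
\kappa_j(t):=\langle0_\gamma\,|\,e^{-ith_\gamma}j_\gamma\rangle
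=\frac2\pi\int_0^\pi e^{-2it\cos k}\sin k\,\sin((j+1)k)\,dk
=(-i)^j(j+1)\frac{J_{j+1}(2t)}{t}.
\]
Since also $|\kappa_j|\leq1$, we have $\kappa_j\in L^1(\mathbf R)$.

Let $w(t)$, $t\leq0$, be any bounded piecewise continuous bias. Let $V(t)$ and
$V_0(t)$ solve $iV'=h(w(t))V$ and $iV_0'=h_0(w(t))V_0$, with $V(0)=V_0(0)=1$. On
the lead $\gamma$ we have $V_0(t)=e^{i\theta_\gamma(t)}e^{-ith_\gamma}$, where
$\theta_+=0$ and $\theta_-(t)=\int_t^0w$. Therefore
\[
\frac{d}{dt}V(t)^*V_0(t)|j_\gamma\rangle=iV(t)^*h_TV_0(t)|j_\gamma\rangle
=i\tau\,\kappa_j(t)\,e^{i\theta_\gamma(t)}V(t)^*|S\rangle .
\]
The right hand side is integrable. So the isometries $V(t)^*V_0(t)$ converge on
a basis of $\mathcal H_L$, and hence strongly on $\mathcal H_L$, to an isometry
\begin{equation}\label{W}
W[w]=\slim_{t\to-\infty}V(t)^*V_0(t)\big|_{\mathcal H_L},
\end{equation}
given by
\begin{equation}\label{cook}
W[w]\,|j_\gamma\rangle=|j_\gamma\rangle
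-i\tau\int_{-\infty}^0\kappa_j(t)\,e^{i\theta_\gamma(t)}V(t)^*|S\rangle\,dt .
\end{equation}
For a constant $w=u$ this is $\Omega_u$. Shifting $t$ in \eqref{omega} gives
$e^{ith(u)}\Omega_u=\Omega_ue^{ith_0(u)}$, and thus
\begin{equation}\label{inter}
F(h(u))\,\Omega_u=\Omega_u\,F(h_L+u\Pi_-)
\end{equation}
for every locally bounded Borel function $F$.

For a constant bias the integral in \eqref{cook} can be computed. If
$z\notin[-2,2]$, let $\zeta(z)$ be the root of $\zeta+\zeta^{-1}=z$ with
$|\zeta|<1$. Applying $z-h_\gamma$ to both sides, one checks that
\begin{equation}\label{res}
(z-h_\gamma)^{-1}|0_\gamma\rangle=\sum_{j\geq0}\zeta(z)^{j+1}|j_\gamma\rangle .
\end{equation}
As $h_\gamma$ is a symmetric matrix, it follows for $\im z<0$ that
\[
i\int_{-\infty}^0\kappa_j(t)e^{itz}\,dt
=\langle0_\gamma\,|\,(z-h_\gamma)^{-1}j_\gamma\rangle=\zeta(z)^{j+1}.
\]
By continuity the outer equality persists for real $z$, if we define $\zeta$ on
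$[-2,2]$ by its boundary values from below: $\zeta(2\cos k)=e^{ik}$ for
$0\leq k\leq\pi$. Note that $|\zeta|\leq1$, that $\im\zeta>0$ on $(-2,2)$, and
that $\zeta$ is real and decreasing on each of $(-\infty,-2]$ and $[2,\infty)$.

Put $u_-=u$ and $u_+=0$. For $w=u$ we have
$e^{i\theta_\gamma(t)}V(t)^*=e^{it(h(u)-u_\gamma)}$, so by the spectral theorem
\eqref{cook} becomes
\begin{equation}\label{explicit}
\Omega_u|j_\gamma\rangle
=|j_\gamma\rangle-\tau\,\zeta\bigl(h(u)-u_\gamma\bigr)^{j+1}|S\rangle .
\end{equation}

\subsection{Completeness and the point spectrum}

\begin{proposition}\label{spec}
There are numbers $4<v_{c,1}<v_{c,2}$ with the following properties.

\noindent{\rm(i)} If $u\in[v_{c,1},v_{c,2}]$, then $h(u)$ has no eigenvalue and
$\Ran\Omega_u=\mathcal H$.

\noindent{\rm(ii)} If $u\in\mathcal V$, then $h(u)$ has exactly one eigenvalue
$\lambda_u$. It is at least $8$, and lies in $(u+2,\infty)$ for $u<v_{c,1}$ and
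in $(2,u-2)$ for $u>v_{c,2}$. It has a unit eigenvector $\psi_u$ with real
components which depends smoothly on $u$, and $\Ran\Omega_u=\{\psi_u\}^\perp$.
\end{proposition}

\begin{proof}
Write $h=h(u)$ and $\mathcal R=\Ran\Omega_u$. By \eqref{inter}, the closed
subspace $\mathcal R$ is invariant under all functions of $h$, and $h$ has no
eigenvalue on it. So every eigenvector is orthogonal to $\mathcal R$. For real
$x$ define
\[
G_u(x)=E_0-x+\tau^2\{\zeta(x-u)+\zeta(x)\}.
\]
Its imaginary part is positive on the open bands $(-2,2)$ and $(u-2,u+2)$. On
each of the at most three closed intervals which remain, $G_u$ is real and
strictly decreasing. Thus it has finitely many zeros.

\emph{Completeness.} Since
$(h-E_0)|S\rangle=\tau|0_-\rangle+\tau|0_+\rangle$, formula \eqref{explicit}
with $j=0$ gives
\[
G_u(h)|S\rangle=-\tau\,\Omega_u\bigl(|0_-\rangle+|0_+\rangle\bigr)\in\mathcal R .
\]
Applying $G_u(h)$ to \eqref{explicit}, we then get
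$G_u(h)|j_\gamma\rangle\in\mathcal R$ for all $j$ and $\gamma$. Hence
$\Ran G_u(h)\subset\mathcal R$, and $\mathcal R^\perp\subset\Ker G_u(h)^*$. This
kernel is the spectral subspace of $h$ for the finite set of zeros of $G_u$.
Consequently $\mathcal R^\perp$ is the span of the eigenvectors, and every
eigenvalue is a zero of $G_u$.

\emph{Eigenvectors.} Let $\phi$ be an eigenvector with eigenvalue $\lambda$. As
$G_u(\lambda)=0$, both numbers $\zeta(\lambda-u_\gamma)$ are real. Since $\phi$
is orthogonal to the vectors \eqref{explicit}, it is a multiple of
\[
\chi=|S\rangle+\tau\sum_{\gamma=\pm}\sum_{j\geq0}
\zeta(\lambda-u_\gamma)^{j+1}|j_\gamma\rangle .
\]
This is square summable only if $\lambda$ lies outside both closed bands.
Conversely, for any real $\lambda$ outside them, \eqref{res} gives
$(h-\lambda)\chi=G_u(\lambda)|S\rangle$. So the eigenvalues are simple, and they
are exactly the zeros of $G_u$ outside the closed bands. There $G_u'\leq-1$. By
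the implicit function theorem and \eqref{res}, both $\lambda$ and the real
vector $\chi/\|\chi\|$ are smooth in $u$.

\emph{Counting.} For $x<8$ we have $\re G_u(x)\geq E_0-x-2\tau^2>0$. By
monotonicity, there is an eigenvalue in $(u+2,\infty)$ if and only if
$G_u(u+2)>0$, which is the case for $u\leq4$. There is one in $(2,u-2)$ if and
only if $u>4$ and $G_u(u-2)<0$. There are no others. For $u\geq4$ the two
functions
\[
u\mapsto G_u(u\pm2)=E_0-u\mp2+\tau^2\{\pm1+\zeta(u\pm2)\}
\]
start from positive values and decrease continuously and strictly to $-\infty$.
Moreover $G_u(u-2)-G_u(u+2)\geq4-2\tau^2>0$. It remains to call their zeros
$v_{c,1}$ (upper sign) and $v_{c,2}$ (lower sign).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{The continuous subspace}

\begin{proposition}\label{cont}
Let $-1<s\leq0$ and $u=v(s-0)$. Then $\rho_\eta(s)\phi\to B_u\phi$ as
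$\eta\searrow0$, for every $\phi\in\Ran\Omega_u$.
\end{proposition}

\begin{proof}
Take $w(t)=v(s+\eta t)$ in \eqref{W}, so that $V(t)=U_\eta(s+\eta t,s)$, and
write $W_\eta=W[w]$. The bias $w$ vanishes before the time $T=-(1+s)/\eta$.
Hence
\[
W_\eta=V(T)^*\,\Omega_0\,V_0(T),\qquad \rho_\eta(s)=V(T)^*f(h(0))\,V(T).
\]
Now $f(h(0))\Omega_0=\Omega_0f(h_L)$ by \eqref{inter}, and $V_0(T)$ commutes
with $f(h_L)$. This gives the exact relation
\begin{equation}\label{exact}
\rho_\eta(s)\,W_\eta=W_\eta\,f(h_L).
\end{equation}
For fixed $t$, Duhamel's formula shows that
$\|V(t)-e^{-ith(u)}\|\leq\int_t^0|w-u|$, and $|\theta_-(t)+tu|$ obeys the same
bound. This bound tends to zero with $\eta$. By dominated convergence in
\eqref{cook}, the isometries $W_\eta$ converge to $\Omega_u$ on the basis, and
hence strongly. Since $\|\rho_\eta(s)\|\leq1$, relation \eqref{exact} yields
$\rho_\eta(s)\Omega_ug\to\Omega_uf(h_L)g=B_u\Omega_ug$ for every
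$g\in\mathcal H_L$.
\end{proof}

\subsection{The bound state}

Put $\psi(s)=\psi_{v(s)}$ for $a<s\leq0$, and $\psi(a)=\psi_{v(a+0)}$. By the
Assumption and Proposition \ref{spec}, this is a Lipschitz path on $[a,0]$. The
occupation of the bound state is
\[
n_\eta(s)=\langle\psi(s)\,|\,\rho_\eta(s)\psi(s)\rangle .
\]

\begin{proposition}\label{bound}
We have $n_\eta(0)-n_\eta(a)\to0$ as $\eta\searrow0$.
\end{proposition}

\begin{proof}
The commutator $[h(v(s)),\rho_\eta(s)]$ has zero expectation in the eigenvector
$\psi(s)$. Therefore
\[
n_\eta(0)-n_\eta(a)
=2\re\int_a^0\langle\psi(s)\,|\,\rho_\eta(s)\psi'(s)\rangle\,ds .
\]
Since $\psi(s)$ is a real unit vector, $\psi'(s)$ is orthogonal to it wherever
the derivative exists. That is, $\psi'(s)\in\Ran\Omega_{v(s)}$. By Proposition
\ref{cont} the integrand tends to
$\langle\psi(s)\,|\,B_{v(s)}\psi'(s)\rangle$, which is zero because
$\Omega_{v(s)}^*\psi(s)=0$. The integrand is bounded by $\|\psi'(s)\|$, so
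dominated convergence applies.
\end{proof}

\subsection{Proof of \eqref{limit}}

In case (i) we have $\rho_\eta(a)=f(h(0))$ and $\psi(a)=\psi_0$, so
$n_\eta(a)=f(\lambda_0)=n$. In case (ii) we have
$\Ran\Omega_{v(a-0)}=\mathcal H$, so Proposition \ref{cont} applies to
$\phi=\psi(a)$ and gives $n_\eta(a)\to n$. In both cases $n_\eta(0)\to n$, by
Proposition \ref{bound}.

Consider the uniformly bounded self-adjoint operators
\[
D_\eta=\rho_\eta(0)-B_{v(0)}-n\,|\psi(0)\rangle\langle\psi(0)| .
\]
They tend strongly to zero on $\{\psi(0)\}^\perp$ by Proposition \ref{cont}, and
$\langle\psi(0)\,|\,D_\eta\psi(0)\rangle=n_\eta(0)-n\to0$. So $D_\eta\to0$
weakly. Thus $\Tr\{D_\eta A\}\to0$ for $A$ of finite rank and, by approximation
in trace norm, for every trace class $A$. This is \eqref{limit}. The last
assertion of the theorem follows from $B_{v(0)}\psi(0)=0$.\qed

\section{Proof of Proposition \ref{small}}\label{proofsmall}

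Write $u=v(s_c'-0)$, $u'=v(s_c'+0)$ and $\lambda=\lambda_{u'}$. Then
$|u-u'|=2\delta$, and we may assume $\delta<1$. Let $E=2$ in the second
situation and $E=-2$ in the third. Since $\Omega_u$ is unitary,
$g=\Omega_u^*\psi_{u'}$ is a unit vector, and $n=\langle g\,|\,f(h_L)g\rangle$.
By \eqref{inter},
\begin{equation}\label{quasi}
\|(h_L+u\Pi_--\lambda)g\|=\|(h(u)-h(u'))\psi_{u'}\|\leq2\delta .
\end{equation}
So $\lambda$ is within $2\delta$ of $[-2,2]\cup[u-2,u+2]$, and hence of
$[u-2,u+2]$, because $\lambda\geq8$. On the other hand, $\lambda>u'+2$ in the
second situation and $\lambda<u'-2$ in the third. In both,
$|\lambda-u-E|\leq2\delta$.

The two lead components of \eqref{quasi} now give
$\|(h_L-E)\Pi_-g\|\leq4\delta$ and $6\|\Pi_+g\|\leq2\delta$. As
$\|h_L-E\|\leq4$, we obtain $\|(h_L-E)g\|\leq6\delta$. By Chebyshev's
inequality, the spectral measure of $h_L$ in the vector $g$ concentrates at $E$
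as $\delta\searrow0$. Since $f$ is bounded, and continuous at $E$, we conclude
that $n\to f(E)$.\qed

\end{document}
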